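\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[sc]{mathpazo}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.4em,label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Core Theorem}
\newtheorem*{theoremB}{Finiteness Theorem}
\newtheorem*{theoremC}{Recognition Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
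\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hF}{\hat F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Newt}{\operatorname{Newt}}

\title[Cores and finite type]{Cores and finite type in Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of seeds of a Laurent phenomenon algebra of finite type is bounded in terms of its rank. Thus each rank has only finitely many finite types. We also give an algorithm that decides whether a seed is of finite type. Both proofs use the fact that such an algebra is generated by the cluster variables near a single seed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cluster algebras and Laurent phenomenon algebras of finite type}

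A cluster algebra \cite{FZ1} is of \emph{finite type} if it has finitely many seeds. Fomin and Zelevinsky \cite{FZ2} showed that these algebras follow the Cartan--Killing classification. In particular, each rank has finitely many finite types, and finite type can be recognized from one seed. An efficient test was given by Barot, Geiss, and Zelevinsky \cite{BGZ}.

In the Laurent phenomenon (LP) algebras of Lam and Pylyavskyy \cite{LP1}, exchange polynomials may be arbitrary irreducible polynomials. Finite types are then much more abundant. Lam and Pylyavskyy classified them in rank two, and in \cite{LP2} they attached one to every directed graph. Daisey \cite{Daisey} proved that every linear seed is of finite type. Nonlinear examples were found by Gastineau and Moreland \cite{GM} and by Daisey and Ducat \cite{DD}.

The graph algebras are now well understood. Their cluster monomials form a basis \cite{DTW}, their Laurent expansions are positive \cite{Glew}, and Glew and Pylyavskyy \cite{GP} proved that multiplication in this basis is positive. These theorems start from an explicit list of the clusters. No such list is available for a general LP algebra of finite type. To our knowledge it was not known, in any rank greater than two, whether the possible cluster complexes are finite in number or whether finite type is decidable. We answer both questions affirmatively in every rank.

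\subsection{The finiteness problem}

An LP seed of rank $n$ consists of a cluster $x_1,\ldots,x_n$ and exchange polynomials $F_1,\ldots,F_n$ over a unique factorization domain $S$. Mutation at $k$ replaces $x_k$ by
\[
x_k'=\hF_k/x_k,
\]
where $\hF_k$ is $F_k$ divided by a certain monomial. The other exchange polynomials undergo a substitution, after which common factors are canceled. We recall the details in Section~\ref{sec:seeds}.

There are two obstacles to a finiteness theorem. First, finite type does not bound the degrees of the $F_i$. Second, the cancellations depend on the coefficients. A coincidence among the coefficients can turn an infinite type into a finite one, and it may become visible only after many mutations. So even for fixed degrees, the seeds of finite type could a priori fill infinitely many subvarieties of the space of coefficients, with larger and larger cluster complexes.

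\subsection{Statements of the main results}

Our approach is to show that a distant coincidence cannot produce a finite type. The \emph{star} of a variable in a seed is the set of seeds that can be reached without mutating that variable. It is an LP algebra of rank $n-1$. The \emph{core} at a seed is obtained by taking the star of $x_1$, and then the stars of all variables in all of its seeds. Write $K$ for the fraction field of $S$.

\begin{theoremA}[Theorem~\ref{thm:core}]
Suppose that $n\ge2$ and every star is finite. A rational function that is a Laurent polynomial in every cluster of the core is a polynomial over $K$ in the variables of the core.
\end{theoremA}

By induction on the rank, the core has bounded size. The Core Theorem lets us compare a finite type with any other system of clusters having the same core, even one that we cannot describe. Applied to a limit of larger and larger finite types, this comparison gives our main result.

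\begin{theoremB}[Theorem~\ref{thm:finite}]
For every $n$ there is a number $N(n)$ such that every LP algebra of finite type and rank $n$ has at most $N(n)$ seeds. Hence only finitely many cluster complexes of finite type occur in each rank.
\end{theoremB}

The bound is independent of the coefficient ring, the degrees, and the coefficients, and no positivity is assumed. The proof is by compactness. It gives neither a value of $N(n)$ nor a list of the finite types. Reduction modulo two primes nevertheless gives an effective test.

\begin{theoremC}[Theorem~\ref{thm:decide}]
There is an algorithm that takes an LP seed of any rank, over a polynomial or Laurent polynomial ring over $\ZZ$, and decides whether it is of finite type.
\end{theoremC}

Section~\ref{sec:seeds} collects the facts we need about seeds and stars. The Core Theorem is proved in Section~\ref{sec:core}. Section~\ref{sec:degrees} removes the first obstacle above and Section~\ref{sec:finite} removes the second. The algorithm is given in Section~\ref{sec:decide}.

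\subsection{A small example}

Our running example is the seed
\begin{equation}\label{eq:running}
F_1=a+x_3^2,\qquad F_2=b+x_3^2,\qquad F_3=1+x_1x_2,
\end{equation}
where $a,b$ are positive integers. For $a\ne b$ it has infinitely many seeds (Example~\ref{ex:generic}). For $a=b=1$, put $z_1=x_1x_2$ and $z_2=x_3$, and define
\[
z_{m-1}z_{m+1}=
\begin{cases}1+z_m^2,&m\text{ even},\\ 1+z_m,&m\text{ odd}.\end{cases}
\]
This sequence has period six. The cluster variables are $x_1,x_2,z_2,\ldots,z_6$, and there are ten clusters; see Figure~\ref{fig:intro}. Thus two seeds with the same Newton polytopes can have different types. Here the coincidence $a=b$ is already visible in the core.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw=black!70,fill=black!4,inner sep=1.5pt,font=\small}]
\node[v] (p) at (2.6,1.4) {$x_1$};
\node[v] (q) at (2.6,-1.4) {$x_2$};
\foreach \m in {2,...,6}{
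  \node[v] (z\m) at ({(\m-2)*1.3},0) {$z_{\m}$};
  \draw[black!60] (p)--(z\m)--(q);}
\draw[black!60] (z2)--(z3)--(z4)--(z5)--(z6);
\draw[black!60] (p) .. controls (-2.2,1.7) and (-2.2,-1.7) .. (q);
\end{tikzpicture}
\caption{The cluster complex of \eqref{eq:running} for $a=b=1$. The clusters are the ten faces, including the outer face $\{x_1,x_2,z_6\}$.}\label{fig:intro}
\end{figure}

\subsection*{Conventions}
Coefficient rings of LP algebras have characteristic zero. Two seeds are \emph{equivalent} if they agree up to reordering and multiplication by units of $S$. Seeds are counted up to equivalence, and \emph{finite type} means that there are finitely many. The definition in \cite[Section~3]{LP1}, which involves a normalization, implies this one. We write $[n]=\{1,\ldots,n\}$, and $\Newt(f)$ is the Newton polytope of $f$.

\subsection{AI statement}
This paper was written by Claude (Anthropic). The proofs have not been refereed or checked by computer.

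\subsection{Overlapping work}
The Newton polytope arguments of Section~\ref{sec:links} are close to those used by Cao \cite{Cao} to prove linear independence of cluster monomials under a positivity hypothesis. Fei \cite{Fei} studies bases of upper LP algebras through valuations. That cluster monomials span in finite type was predicted in \cite{LP1}. We claim no priority for the version in Proposition~\ref{prop:span}; it may overlap with Tang's preprint \cite{Tang}, which we know only from its description in \cite{GP}. Covering an algebra by localizations of smaller rank is an idea of Muller \cite{Muller}, and the two-prime argument of Section~\ref{sec:decide} follows Minkowski and Bass--Lubotzky \cite{BL}.

\section{Seeds and stars}\label{sec:seeds}

\subsection{Mutation}
Let $\cF$ be a field of rational functions in $n$ variables over $K$. A \emph{seed} $t=(x,F)$ consists of generators $x_1,\ldots,x_n$ of $\cF$ and irreducible polynomials $F_i\in S[x]$. We require that $F_i$ does not involve $x_i$ and is not divisible by any variable. It may be a prime element of $S$.

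Write a Laurent polynomial as $f=\sum_a f_ax_i^a$, with $f_a$ independent of $x_i$, and put
\begin{equation}\label{eq:nu}
\nu_i(f)=\min_a\bigl(a+\ord_{F_i}f_a\bigr).
\end{equation}
This is the multiplicity of $F_i$ in $f|_{x_i\leftarrow F_i/y}$, so it is a valuation. The \emph{exchange Laurent polynomials} are
\[
\hF_k=F_k\prod_{i\ne k}x_i^{-\nu_i(F_k)}.
\]
Thus $\nu_i(\hF_k)=0$ for $i\ne k$. Two cases follow directly from \eqref{eq:nu}.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
\item If $F_i$ involves $x_k$, then $x_i$ is not in the denominator of $\hF_k$.
\item If $F_k$ does not involve $x_i$, then $x_i$ is in the denominator of $\hF_k$ exactly when $F_i$ and $F_k$ are associates.
\end{enumerate}

The mutation $\mu_k$ replaces $x_k$ by $x_k'=\hF_k/x_k$. An exchange polynomial that does not involve $x_k$ is unchanged. If $F_j$ involves $x_k$, put
\begin{equation}\label{eq:G}
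Z=\hF_k|_{x_j=0},\qquad G_j=F_j|_{x_k\leftarrow Z/x_k'}.
\end{equation}
To obtain $F_j'$, remove from $G_j$ every irreducible factor that divides $Z$. Then multiply by a Laurent monomial, so as to get a polynomial divisible by no variable. The result is defined up to a unit, and its degree is bounded in terms of $n$ and the old degrees.

\begin{theorem}[{\cite[Sections~2, 3, 5, and~6]{LP1}}]\label{thm:LP}
\leavevmode
\begin{enumerate}
\item Mutation takes seeds to seeds, respects equivalence, and is an involution up to equivalence. The polynomial $F_j'$ involves $x_k'$ if and only if $F_j$ involves $x_k$.
\item Every cluster variable is a Laurent polynomial over $S$ in every cluster.
\item For $I\subseteq[n]$, the seeds reached from $t$ by mutations in $I$ form an LP algebra of rank $|I|$ over $S[x_j^{\pm1}:j\notin I]$. Its exchange polynomials are the $F_i$, $i\in I$, up to units.
\item An LP algebra of rank two is of finite type if and only if $\deg F_1\cdot\deg F_2\le3$. It then has at most eight seeds.
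\end{enumerate}
\end{theorem}

We call the set of seeds in (iii) the \emph{$I$-link} of $t$. The link with $I=[n]\setminus\{i\}$ is the \emph{star} of $x_i$.

\begin{example}\label{ex:generic}
Take $a\ne b$ in \eqref{eq:running}. Mutation at $1$ changes $F_3$ to $x_1'+ax_2$. A further mutation at $3$ gives
\[
F_1=(x_3')^2+ax_2^2,\qquad F_2=b(x_3')^2+(x_1')^2.
\]
The $\{1,2\}$-link of this seed has degrees $2$ and $2$, so it is infinite. If instead $a=b=1$, then (H2) gives $\hF_1=F_1/x_2$, and the first mutation produces $z_3$.
\end{example}

\subsection{A seed is determined by its Laurent ring}
The fact that a cluster determines its seed is due to Du and Li \cite{DL}. We need a slight variant.

\begin{lemma}\label{lem:torus}
Let $x$ and $y$ be clusters of the same LP algebra. If every $y_i$ is a unit of $S[x^{\pm1}]$, then the two seeds are equivalent.
\end{lemma}

\begin{proof}
Up to units, $y_i=x^{a_i}$. The matrix with rows $a_i$ lies in $GL_n(\ZZ)$, since each $x_j$ is a Laurent polynomial in $y$. A monomial $x^a$ with $a_k<0$ is not a Laurent polynomial in $\mu_k(x)$, because $\hF_k$ is not a unit. So our matrix is nonnegative, and by symmetry so is its inverse. It is therefore a permutation matrix, and we may assume $y=x$.

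Let $F_k$ and $P_k$ be the two exchange polynomials of $x_k$. The variable $\hF_k/x_k$ is Laurent in the cluster containing $\hat P_k/x_k$. Hence $P_k$ divides $F_k$, and the two are associates.
\end{proof}

In particular, a link has the same number of seeds whether we count them in the whole algebra or in the algebra of Theorem~\ref{thm:LP}(iii).

\subsection{The valuation of a cluster variable}
The valuation $\nu_i$ is the order along an exceptional divisor, as in the blow-up description of cluster varieties \cite{GHK}. It does not change as long as $x_i$ is not mutated.

\begin{lemma}\label{lem:nu}
All seeds in the star of $x_i$ define the same valuation $\nu_i$. Consequently, every other variable of the star has a term with exponent of $x_i$ at most zero when expanded in $x$.
\end{lemma}

\begin{proof}
Let $k\ne i$, and let $\nu_i'$ be the valuation defined by $\mu_k(t)$. Suppose first that $F_i$ does not involve $x_k$. Expand $f=\sum_bg_bx_k^b=\sum_bg_b\hF_k^b(x_k')^{-b}$. Then $\nu_i(f)=\min\nu_i(g_b)$ and $\nu_i'(f)=\min\nu_i(g_b\hF_k^b)$. These agree because $\nu_i(\hF_k)=0$.

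Now suppose that $F_i$ involves $x_k$. Put $P=S[x_i][x_j^{\pm1}:j\ne i]$, and define $P'$ in the same way from $\mu_k(t)$. Then $\nu_i$ is the order function of the regular local ring of $P$ at $(x_i,F_i)$. By (H1) we have $\hF_k\in P$. Its restriction $Z$ to $x_i=0$ is nonzero and independent of $x_k$, so $\hF_k\notin(x_i,F_i)$. In the ring $P[1/\hF_k]=P'[1/\hF_k]$ we have $F_i\equiv G_i$ modulo $x_i$, and the factors of $Z$ are units modulo $x_i$. So $(x_i,F_i)=(x_i,F_i')$ in this ring. The two local rings coincide, and $\nu_i=\nu_i'$.

Any other variable $w$ of the star has $\nu_i(w)=0$, as we see by computing in a seed that contains it. The last assertion now follows from \eqref{eq:nu}.
\end{proof}

\section{Atlases and the core}\label{sec:core}

\subsection{Atlases}
We will reduce clusters modulo primes, and exchange polynomials may factor when we do so. We therefore isolate the properties that survive.

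Let $\cF$ be a field of rational functions in $n$ variables over a field $\kk$ of any characteristic. A \emph{chart} is an $n$-tuple $x$ that generates $\cF$. Its \emph{torus} is the ring $\kk[x^{\pm1}]$. Charts are \emph{equivalent} if they agree up to order and scalars. Label the edges of the $n$-regular tree so that the labels at each vertex are $1,\ldots,n$.

\begin{definition}
An \emph{atlas} assigns a chart $x_t=(x_{1;t},\ldots,x_{n;t})$ to each vertex $t$ of the tree, subject to three conditions.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item Along an edge labeled $k$ only the $k$th variable changes. The product of its two values is a Laurent polynomial in the other variables.
\item Every variable of every chart lies in every torus.
\item If the path from $t$ to $s$ avoids the label $i$, and $j\ne i$, then the expansion of $x_{j;s}$ in $x_t$ has a term with exponent of $x_{i;t}$ at most zero.
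\end{enumerate}
\end{definition}

The clusters of an LP algebra form an atlas over any field containing $S$, by Theorem~\ref{thm:LP}(ii) and Lemma~\ref{lem:nu}. Links and stars of an atlas are defined by paths in the tree. They are \emph{finite} if they contain finitely many charts up to equivalence.

Let $\cV$ be the set of real valuations $v$ of $\cF$, trivial on $\kk$, for which $v(x_1),\ldots,v(x_n)$ are linearly independent over $\QQ$. Every vector with independent entries arises from exactly one such $v$. A nonzero Laurent polynomial $f$ has a unique term of smallest value, its \emph{leading term}, and this value is $v(f)$. By (A1), crossing an edge gives
\begin{equation}\label{eq:flip}
v(x_k')=-v(x_k)+\sum_{i\ne k}a_iv(x_i),\qquad a_i\in\ZZ.
\end{equation}
So $\cV$ is the same for all charts, and the values of each chart form a basis of the value group of $v$. In any chart in which $f$ and $g$ are Laurent polynomials,
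\begin{equation}\label{eq:newt}
\Newt(f)\subseteq\Newt(g)\quad\Longleftrightarrow\quad v(f)\ge v(g)\text{ for all }v\in\cV.
\end{equation}
Thus containment of Newton polytopes does not depend on the chart.

\subsection{Finite links}\label{sec:links}
Fix an $I$-link. A \emph{link monomial} is a Laurent monomial in one of its charts whose exponents at the indices in $I$ are nonnegative. It lies in every torus of the link.

\begin{proposition}\label{prop:span}
Suppose that the link is finite, and let $v\in\cV$. Let $f\ne0$ lie in every torus of the link.
\begin{enumerate}
\item Every element of the value group of $v$ is the value of a link monomial.
\item If a link monomial $M$ has $v(M)=v(f)$, then $\Newt(M)\subseteq\Newt(f)$.
\item The function $f$ is a linear combination of link monomials $M$ satisfying $\Newt(M)\subseteq\Newt(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quotient of the value group by the values $v(x_j)$, $j\notin I$, is an abstract lattice of rank $|I|$. Each chart of the link spans a unimodular cone in the associated real vector space. By \eqref{eq:flip}, every facet of such a cone has another such cone on its other side. The union of these finitely many cones is closed, and it is open away from the faces of codimension two. The complement of those faces is connected, so the union is the whole space. This proves (i).

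In a chart where $M$ is a monomial, it is the leading term of $f$ up to a scalar. This gives (ii), by \eqref{eq:newt}. Subtracting that term increases the value of $f$ and does not enlarge its Newton polytope. In a fixed chart the polytope has finitely many lattice points, so repeating the subtraction proves (iii).
\end{proof}

A finite link also accounts for every chart that is compatible with it.

\begin{corollary}\label{cor:twocharts}
Suppose that the link is finite. Let $y$ be a chart that defines the same set $\cV$. Assume that each $y_i$ lies in every torus of the link, and that every link monomial lies in $\kk[y^{\pm1}]$. Then $y_1\cdots y_n$ is a scalar times a link monomial, and $y$ has the same torus as a chart of the link.
\end{corollary}

\begin{proof}
Put $f=y_1\cdots y_n$. Choose a link monomial $M$, in a chart $x$, with $v(M)=v(f)$. Then $\Newt(M)\subseteq\Newt(f)$. In the chart $y$ the right side is a point, so $f=cM$ for a scalar $c$. Hence each $y_i$ is a unit of $\kk[x^{\pm1}]$. Since $y$ generates $\cF$, the two tori are equal.
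\end{proof}

\begin{corollary}\label{cor:connected}
Suppose that the $I$-link of an LP seed $t$ is finite. Then every seed containing the variables $x_j$, $j\notin I$, is equivalent to a seed of that link.
\end{corollary}

\begin{proof}
Let $y$ be the cluster of such a seed. Corollary~\ref{cor:twocharts} gives $y_1\cdots y_n=cM$, where $M$ is a Laurent monomial in a cluster $x_s$ of the link. The Laurent phenomenon in $x_s$ gives $c\in S$, and in $y$ it gives $c^{-1}\in S$. So each $y_i$ is a unit of $S[x_s^{\pm1}]$, and Lemma~\ref{lem:torus} applies.
\end{proof}

\subsection{The core}
The \emph{core} at a vertex $t$ is the union of the $n$ stars at $s$, taken over all vertices $s$ in the star of $x_{1;t}$. The key point is that the variables of a finite star have no common zero.

\begin{lemma}\label{lem:unit}
Let $n\ge2$, and suppose that the star of $x_1$ is finite. The variables of this star, including $x_1$, generate the unit ideal in the $\kk$-algebra that they generate.
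\end{lemma}

\begin{proof}
Work in the chart $x=x_t$, and let $\ord f$ be the smallest exponent of $x_1$ in $f$. A link monomial of the star has the form $M=x_1^aM_0$, where $M_0$ is a product of other variables of the star. By (A3) we have $\ord M_0\le0$. So $\ord M\ge0$ forces $a\ge0$, and in that case $M$ is a product of variables of the star.

Choose $v\in\cV$ with $v(x_1)$ so large that the leading term of each variable of the star has the smallest possible exponent of $x_1$. The same then holds for all link monomials. By Proposition~\ref{prop:span}(i) there is a link monomial $M$ with $v(M)=-v(x_2)$. Its leading term is a multiple of $x_2^{-1}$, so $\ord M=0$.

Now $x_2M$ has a nonzero constant leading term $c$, and $\ord(x_2M)=0$. Apply Proposition~\ref{prop:span}(iii) to $x_2M-c$:
\[
x_2M-c=\sum_rc_rM_r,\qquad v(M_r)>0,\quad \ord M_r\ge0.
\]
Each $M_r$ is a product of variables of the star, and it is nonempty because $v(M_r)\ne0$. The same is true of $x_2M$. Hence $c$ lies in the ideal.
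\end{proof}

\begin{example}
For $a=b=1$, the star of $x_1$ has the further variables $x_2,z_2,\ldots,z_6$. The variable $z_3=(1+z_2^2)/(x_1x_2)$ has order $-1$. If $v(z_2)>0$, the proof selects $M=x_1z_3$ and gives
\[
1=x_2\cdot x_1z_3-z_2^2.
\]
\end{example}

\begin{theorem}[Core theorem]\label{thm:core}
Let $n\ge2$, and suppose that all stars of an atlas are finite. If $f$ lies in every torus of the core at $t$, then $f$ is a polynomial over $\kk$ in the variables of that core.
\end{theorem}

\begin{proof}
Let $B$ be the $\kk$-algebra generated by the variables of the core, and consider the ideal $\{g\in B:gf\in B\}$. Let $y$ be a variable of the star of $x_{1;t}$. The core contains a star of $y$. By Proposition~\ref{prop:span}(iii) for that star, $y^mf\in B$ for some $m$. Our ideal thus contains a power of every such $y$. By Lemma~\ref{lem:unit} it contains $1$.
\end{proof}

We will use the theorem in the following form. Notice that $\cY$ is not assumed to be finite.

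\begin{corollary}[Comparison]\label{cor:compare}
Let $\cX$ and $\cY$ be atlases of the same field, with $n\ge2$ and $\cX$ finite. Suppose that every chart in some core of $\cX$ is equivalent to a chart of $\cY$. Then every torus of $\cY$ is a torus of $\cX$.
\end{corollary}

\begin{proof}
The variables of both atlases lie in every torus of the core. By Theorem~\ref{thm:core}, they are all polynomials in the variables of the core. These last variables belong to both atlases, up to scalars. So every variable of either atlas lies in every torus of the other. The atlases share a chart and hence have the same set $\cV$. Apply Corollary~\ref{cor:twocharts} with $I=[n]$.
\end{proof}

\section{Bounding the degrees}\label{sec:degrees}

\subsection{Arrows on cycles}
In a seed, draw an arrow $i\to j$ when $F_i$ involves $x_j$. Its \emph{degree} is the degree of $F_i$ in $x_j$. Theorem~\ref{thm:LP}(iv) bounds the degree of an arrow on a cycle of length two. Mutation lets us shorten longer cycles.

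\begin{lemma}\label{lem:cycle}
Suppose that all links of rank two are finite. In every seed, an arrow on a directed cycle of length $\ell$ has degree at most $3\cdot2^{\ell-2}$.
\end{lemma}

\begin{proof}
We induct on $\ell$, the case $\ell=2$ being known. Let $i\to j$ have degree $d$. We may assume that
\[
i\to j\to j_1\to\cdots\to j_{\ell-1}=i\qquad(\ell\ge3)
\]
is a shortest cycle through this arrow. Then $F_j$ involves none of $x_{j_2},\ldots,x_{j_{\ell-1}}$. Neither does $\hF_j$. Otherwise, by (H2), $F_j$ would be an associate of some $F_{j_r}$ with $r\ge2$. It would then involve $x_{j_{r+1}}$ if $r<\ell-1$, or $x_j$ if $r=\ell-1$, and both are impossible.

Mutate at $j$. Each arrow $j_r\to j_{r+1}$ survives, because neither the substitution \eqref{eq:G} nor the canceled factors involve $x_{j_{r+1}}$.

Write $F_i=\sum_{a=0}^df_ax_j^a$, with $f_0,f_d\ne0$. Up to a Laurent monomial,
\[
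F_i'=F_j^{-e}\sum_{a=0}^df_a\hF_j^a(x_j')^{-a}
\]
for some $e\ge0$. We have $e\le d$, since $F_j$ does not divide all the $f_a$. Now $F_j^e$ divides $f_0$, while $F_j^{d-e}$ divides a nonzero coefficient of $F_i'$ as a polynomial in $x_j'$. Since $F_j$ involves $x_{j_1}$, one of the two seeds has an arrow $i\to j_1$ of degree at least $d/2$. That arrow lies on a cycle of length $\ell-1$, so induction applies.
\end{proof}

\begin{example}
Take $F_1=2+x_2^d$, $F_2=1+x_3$, and $F_3=1+x_1$. Mutation at $2$ gives $F_1'=2(x_2')^d+(1+x_3)^d$. The degree $d$ has moved to the cycle $1\to3\to1$, so finite type requires $d\le3$.
\end{example}

\subsection{Closed sets}
An arrow on no cycle can have arbitrarily large degree. We show that in this case the number of seeds is controlled by smaller ranks.

Call a nonempty set $J\subseteq[n]$ \emph{closed} in a seed if no arrow leaves it. The pairs $(x_j,F_j)$, $j\in J$, then form a seed $t|_J$ over $S$. A \emph{coincidence} is a pair $i\notin J$, $j\in J$ for which $F_i$ and $F_j$ are associates.

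\begin{proposition}\label{prop:degrees}
Given $n\ge3$ and $N$, there is a number $D$ with the following property. Let $\cA$ be an LP algebra of rank $n$ in which every star has at most $N$ seeds. Then either $\cA$ has at most $N^2+n+1$ seeds, or all its exchange polynomials are nonconstant and have degree at most $D$.
\end{proposition}

\begin{proof}
Assume that $\cA$ has more than $N^2+n+1$ seeds. We claim that if $J\ne[n]$ is closed in $t$, then some sequence of at most $N^2$ mutations keeps $J$ closed and ends at a coincidence.

In a seed without a coincidence, (H2) shows that the $\hF_j$, $j\in J$, are the exchange Laurent polynomials of $t|_J$. A mutation in $J$ therefore acts on $t|_J$ by mutation, a mutation outside $J$ fixes $t|_J$, and $J$ remains closed. After extension of scalars, the LP algebra of $t|_J$ is the $J$-link of $t$, so it has at most $N$ seeds. By Corollary~\ref{cor:connected}, each of its clusters is contained in at most $N$ clusters of $\cA$. So up to and including the first coincidence, the mutations can reach at most $N^2$ seeds with a marked subset $J$. Since $\cA$ has more seeds than this, a coincidence occurs, and a shortest sequence reaching one proves the claim.

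Suppose that some exchange polynomial is a constant $p$. Constant exchange polynomials are unchanged by mutation, and nonconstant ones stay nonconstant. So the closed set $J=\{j:F_j\text{ is an associate of }p\}$ never has a coincidence, and $J=[n]$. The clusters are then the $n$-element subsets of $\{x_1,\ldots,x_n,\,p/(x_1\cdots x_n)\}$. There are only $n+1$ of them, a contradiction.

Finally, start from any seed $t$. Let $J$ be a strongly connected component that no arrow leaves. By Lemma~\ref{lem:cycle}, the $F_j$ with $j\in J$ have bounded degrees. If $J\ne[n]$, mutate to a coincidence $(i,j)$ as in the claim. The degrees in $J$ are still bounded in terms of $n$ and $N$. Since $F_i$ is an associate of $F_j$, the set $J\cup\{i\}$ is closed and has bounded degrees. Repeating this, we reach within $nN^2$ mutations a seed all of whose degrees are bounded. Mutating back bounds the degrees in $t$.
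\end{proof}

\begin{example}
For $a=b=1$, the cluster $(x_2,z_3,z_4)$ has exchange polynomials
\[
z_4^2+(1+z_3)^2,\qquad 1+z_4^2,\qquad 1+z_3.
\]
The last two indices form a closed set. Mutating $z_4$ produces a coincidence, since $x_2$ and $z_3$ then both have exchange polynomial $1+z_2^2$. If we replace the first polynomial by $2+z_3^d$, no coincidence ever occurs, and there are twelve seeds for every $d$.
\end{example}

\section{Specialization and finiteness}\label{sec:finite}

When the exchange polynomials are nonconstant, we may replace $S$ by $K$. By Gauss's lemma the mutations are the same up to scalars, and by the Laurent phenomenon the number of seeds is the same. Over a field we \emph{normalize} every exchange polynomial to have lexicographically leading coefficient $1$. Each word $\omega$ in $[n]$ then determines a seed $t(\omega)$.

\subsection{Monic polynomials}
We want to specialize all the clusters at once, although there may be infinitely many. The useful observation is that no Newton polytope shrinks, provided that the initial ones do not.

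Let $R$ be a subring of $K$ that is integrally closed in $K$. A Laurent polynomial is \emph{monic} if its coefficients lie in $R$ and those at the vertices of its Newton polytope are units. Equivalently, its coefficients lie in $R$ and its leading coefficient is a unit for every $v\in\cV$.

\begin{lemma}\label{lem:monic}
Let $f$ be monic.
\begin{enumerate}
\item A factor of $f$ in $K[x^{\pm1}]$ with lexicographically leading coefficient $1$ is monic.
\item Let $Z$ be monic and independent of $x_k$. If $f|_{x_k\leftarrow Z/x_k'}$ is a Laurent polynomial, then it is monic.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both the factor and its cofactor have a unit as lexicographically leading coefficient. By Gauss's lemma, their coefficients lie in every valuation ring of $K$ containing $R$, and hence in $R$. Leading coefficients multiply, so they are units for every $v$.

In (ii), the coefficient of $x_k^a$ is multiplied by $Z^a$. This keeps the coefficients in $R$ even for $a<0$, by long division. For each $v$, the leading coefficient of $f$ is multiplied by a power of the leading coefficient of $Z$.
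\end{proof}

\begin{proposition}[Reduction]\label{prop:reduce}
Let $\cA$ be an LP algebra over $K$ whose initial exchange polynomials are monic. Let $\varphi\colon R\to\kk$ be a homomorphism to a field.
\begin{enumerate}
\item All exchange polynomials, and all Laurent expansions of cluster variables, are monic.
\item Applying $\varphi$ to the exchange relations defines an atlas $\varphi(\cA)$ over $\kk$, whose Laurent expansions have the same Newton polytopes as those of $\cA$.
\item Equivalent seeds give equivalent charts of $\varphi(\cA)$, and inequivalent seeds give different tori.
\end{enumerate}
\end{proposition}

\begin{proof}
In \eqref{eq:G}, the polynomial $Z$ is the restriction of $\hF_k$ to a face of its Newton polytope, so it is monic. Then $G_j$ is monic by Lemma~\ref{lem:monic}(ii), and its factor $F_j'$ is monic by Lemma~\ref{lem:monic}(i). By induction all exchange polynomials are monic. A cluster variable is monic in its own cluster. Lemma~\ref{lem:monic}(ii), with $Z=\hF_k$, carries this to every other cluster.

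The expansions of one variable in adjacent clusters are related by a polynomial identity over $R$, which survives under $\varphi$. This gives (A1) and (A2). Vertex coefficients are units, so Newton polytopes are preserved, and this gives (A3).

The variables of equivalent seeds differ by scalars, which are units of $R$ by (i). Conversely, suppose that two reduced charts have the same torus. Then the expansions of one cluster in the other have points as Newton polytopes, and Lemma~\ref{lem:torus} applies.
\end{proof}

The atlas $\varphi(\cA)$ need not come from an LP algebra, because reduction ignores any new cancellations.

\begin{example}
Regard $a,b$ in \eqref{eq:running} as indeterminates, take $R=\ZZ[a^{\pm1},b^{\pm1}]$, and set $\varphi(a)=\varphi(b)=1$. The reduced atlas is infinite. After mutations at $1$ and $2$, its chart is $(x_2z_3,\,x_1z_3,\,x_3)$. The variable $z_3$ is not Laurent in this chart, since $(x_2z_3)(x_1z_3)=(1+x_3^2)z_3$. This is consistent with Corollary~\ref{cor:compare}: the reduced atlas does not contain the core of the finite type in Figure~\ref{fig:intro}.
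\end{example}

\subsection{The limit of a sequence of finite types}

\begin{theorem}[Finiteness]\label{thm:finite}
For every $n$ there is a number $N(n)$ such that every LP algebra of finite type and rank $n$ has at most $N(n)$ seeds.
\end{theorem}

\begin{proof}
We may take $N(1)=2$ and $N(2)=8$. Let $n\ge3$ and $N=N(n-1)$. Suppose that there are finite types $\cA_1,\cA_2,\ldots$ of rank $n$ whose numbers of seeds tend to infinity. Their stars have at most $N$ seeds. By Proposition~\ref{prop:degrees}, we may assume that each $\cA_m$ is defined over a field $K_m$, and that all exchange polynomials of all the $\cA_m$ have degree at most $D$.

\emph{The limit.}
Let $K^*$ be the ultraproduct of the $K_m$ along a nonprincipal ultrafilter; see \cite{Schoutens}. For each word $\omega$, the exchange polynomials of the seeds $t_m(\omega)$ define polynomials over $K^*$. For polynomials of bounded degree, irreducibility and the mutation rule are first-order conditions on the coefficients. By \L o\'s's theorem, we obtain the seeds $t^*(\omega)$ of an LP algebra $\cA^*$ over $K^*$.

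This algebra is not of finite type. Otherwise there would be a number $\rho$ such that every seed at distance $\rho+1$ is equivalent to one at distance at most $\rho$. This is again a first-order condition, so it would hold for almost all $\cA_m$. Those algebras would have at most $(n+1)^\rho$ seeds.

\emph{Specializing back.}
Let $R_0\subseteq K^*$ be the ring generated by the nonzero coefficients of the exchange polynomials of the seeds $t^*(\omega)$ with $|\omega|\le2N$, together with their inverses. It is finitely presented over $\ZZ$, and each defining relation holds in almost all $K_m$. So for some $m$ there is a homomorphism $R_0\to K_m$ that takes the exchange Laurent polynomials of $t^*(\omega)$ to those of $t_m(\omega)$ whenever $|\omega|\le2N$. Let $R$ be the integral closure of $R_0$ in $K^*$. Extend the homomorphism to $\varphi\colon R\to\kk$, where $\kk$ is an algebraic closure of $K_m$.

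\emph{Comparison.}
The initial exchange polynomials of $\cA^*$ are monic over $R$, so Proposition~\ref{prop:reduce} gives an atlas $\cY=\varphi(\cA^*)$. It has infinitely many tori. Let $\cX$ be the finite atlas of $\cA_m$ over $\kk$. The two atlases agree on all words of length at most $2N$. Since every star of $\cA_m$ has at most $N$ seeds, these words represent every seed in the initial core of $\cA_m$. By Corollary~\ref{cor:compare}, every torus of $\cY$ is a torus of $\cX$. This is a contradiction.
\end{proof}

\begin{remark}
The complete graph in \cite{LP2} gives $N(n)\ge\sum_{k=0}^nn!/k!$. We do not know the true order of growth.
\end{remark}

\section{Recognizing finite type}\label{sec:decide}

A finite type can be certified by listing its seeds. It remains to find a certificate for infinite type. We will show that a finite type cannot have too many seeds that look alike modulo two primes.

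\subsection{Congruent seeds}
In this section $S=\ZZ[c_1,\ldots,c_a,u_1^{\pm1},\ldots,u_b^{\pm1}]$. This class of rings is preserved when we pass to a link.

Suppose that the exchange polynomials are nonconstant, and normalize them over $K$. Let $\delta\in S$ be the product of the nonzero coefficients of the initial exchange polynomials, before normalization, and put $R=S[1/\delta]$. This ring is integrally closed, and the initial exchange polynomials are monic over it. By evaluating at a suitable integer point, we can find distinct primes $p_1,p_2$ and homomorphisms $\varphi_e\colon R\to\FF_{p_e}$ for $e=1,2$.

Let $t$ and $t'$ be seeds at two vertices of the tree. Call them \emph{$\rho$-congruent} if, for every word $\omega$ of length at most $\rho$, the exchange Laurent polynomials of $t(\omega)$ and $t'(\omega)$ have the same images under $\varphi_1$ and under $\varphi_2$.

\begin{proposition}\label{prop:two}
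Let $\cA$ be of finite type and rank $n\ge2$. Suppose that the core at $t$ has $r$ variables, and that each of its seeds is equivalent to one within distance $\rho$ of $t$. Then at most $(p_1p_2)^{r+n^2}$ inequivalent seeds are $\rho$-congruent to $t$.
\end{proposition}

\begin{proof}
\emph{One prime.}
Fix $e$, put $p=p_e$, and let $\cX=\varphi_e(\cA)$. By Proposition~\ref{prop:reduce}, this atlas is finite, and its tori correspond bijectively to the seeds of $\cA$. Let $\cU$ be the intersection of the tori. By Theorem~\ref{thm:core} it is generated by $r$ elements. Let $H_e$ be the group of automorphisms of the ambient field over $\FF_p$ that permute the tori. It acts faithfully on $\cU$.

The group $H_e$ is finite. Indeed, an element fixing the torus of $x=x_t$ acts on it by a monomial substitution. The reduced exchange polynomials are not monomials, so $x^a\in\cU$ exactly when $a\ge0$. Such an element can therefore only permute and rescale the $x_i$.

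The algebra $\cU$ has at most $p^r$ points over $\FF_p$. One of them is $x=(1,\ldots,1)$. Its local ring $(\cO,\mathfrak m)$ is regular of dimension $n$, since $\cU[x^{-1}]$ is the torus. The stabilizer of this point acts on $\mathfrak m/\mathfrak m^2\cong\FF_p^n$. The kernel of that action acts unipotently on every $\cO/\mathfrak m^j$, and faithfully for large $j$, so it is a $p$-group. Hence
\begin{equation}\label{eq:mink}
\text{the part of }|H_e|\text{ prime to }p_e\text{ is at most }p_e^{\,r+n^2}.
\end{equation}

Now let $t'$ be $\rho$-congruent to $t$, and let $g_e$ be the field automorphism sending $x_t$ to $x_{t'}$. It sends the chart at $t(\omega)$ to the chart at $t'(\omega)$ for $|\omega|\le\rho$. So the atlas $g_e^{-1}(\cX)$ contains the core of $\cX$ at $t$, up to equivalence. By Corollary~\ref{cor:compare}, its tori are tori of $\cX$. Thus $g_e\in H_e$.

\emph{Two primes.}
We claim that $g_1$ and $g_2$ induce the same permutation of the seeds. For both primes, identify $\cV$ with the set of rationally independent vectors in $\RR^n$, using the chart at $t$. For a cluster variable $w$, the function $v\mapsto v(w)$ is determined by the Newton polytope of $w$, so it is the same for both primes. By \eqref{eq:newt}, a torus is determined by the group generated by these functions for its $n$ variables. The automorphism $g_e$ acts on the functions through the map $v\mapsto v\circ g_e$. This map has coordinates $v(x_{i;t'})$, which do not depend on $e$. The claim follows.

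Let $G$ be the group generated by these permutations as $t'$ varies. It is a quotient of a subgroup of $H_1$, and also of a subgroup of $H_2$. Use \eqref{eq:mink} with $e=1$ for the part of $|G|$ prime to $p_1$, and with $e=2$ for its $p_1$-part. This gives $|G|\le(p_1p_2)^{r+n^2}$. Every seed $\rho$-congruent to $t$ lies in the $G$-orbit of $t$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}[Recognition]\label{thm:decide}
It is decidable whether a given LP seed over a ring $\ZZ[c_1,\ldots,c_a,u_1^{\pm1},\ldots,u_b^{\pm1}]$ is of finite type.
\end{theorem}

\begin{proof}
Mutations and equivalence of seeds can be computed. Rank one is always finite, and rank two is decided by Theorem~\ref{thm:LP}(iv). For $n\ge3$, run the following three searches in parallel.
\begin{enumerate}
\item Look for a finite set of seeds that contains the given one and is closed under mutation up to equivalence.
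\item Look for a seed with an infinite star, calling the algorithm in rank $n-1$.
\item If the exchange polynomials are nonconstant, choose $\varphi_1,\varphi_2$ as above. Look for a seed $t$ whose core closes up within some distance $\rho$, say with $r$ variables, together with more than $(p_1p_2)^{r+n^2}$ inequivalent seeds $\rho$-congruent to $t$.
\end{enumerate}
The first search succeeds exactly in finite type. If the second or third succeeds, the type is infinite; for the third this is Proposition~\ref{prop:two}.

Suppose that the type is infinite and the second search never succeeds. By Theorem~\ref{thm:finite}, every star has at most $N=N(n-1)$ seeds. So every core lies within distance $2N$ of its base seed. By Proposition~\ref{prop:degrees}, all exchange polynomials are nonconstant and have bounded degree. There are therefore only finitely many classes under $2N$-congruence. One of them contains infinitely many inequivalent seeds, and the third search succeeds.
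\end{proof}

The algorithm does not need to know $N(n-1)$. The Finiteness Theorem is used only to show that it stops.

\begin{thebibliography}{BGZ}
\bibitem[BGZ]{BGZ} M.~Barot, C.~Geiss, A.~Zelevinsky, \emph{Cluster algebras of finite type and positive symmetrizable matrices}, J.\ London Math.\ Soc.\ 73 (2006), 545--564.
\bibitem[BL]{BL} H.~Bass, A.~Lubotzky, \emph{Automorphisms of groups and of schemes of finite type}, Israel J.\ Math.\ 44 (1983), 1--22.
\bibitem[C]{Cao} P.~Cao, \emph{Linear independence of global monomials on positive spaces}, arXiv:2608.30907.
\bibitem[D]{Daisey} O.~Daisey, \emph{Linear Laurent phenomenon algebras are of finite type}, arXiv:2610.17441.
\bibitem[DD]{DD} O.~Daisey, T.~Ducat, \emph{A Laurent phenomenon for the Cayley plane}, SIGMA 20 (2024), 033.
\bibitem[DTW]{DTW} G.~Z.~Dantas e Moura, R.~C.~Telekicherla Kandalam, D.~Woodruff, \emph{Cluster monomials in graph Laurent phenomenon algebras}, Algebraic Combinatorics 8 (2025), 997--1019.
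\bibitem[DL]{DL} Q.~Du, F.~Li, \emph{Some elementary properties of Laurent phenomenon algebras}, Electron.\ Res.\ Arch.\ 30 (2022), 3019--3041.
\bibitem[F]{Fei} J.~Fei, \emph{Theta functions and intrinsic mirrors of Laurent phenomenon algebras}, arXiv:2611.32571.
\bibitem[FZ1]{FZ1} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J.\ Amer.\ Math.\ Soc.\ 15 (2002), 497--529.
\bibitem[FZ2]{FZ2} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent.\ Math.\ 154 (2003), 63--121.
\bibitem[GM]{GM} S.~S.~Gastineau, G.~Moreland, \emph{A binomial Laurent phenomenon algebra associated with the complete graph}, J.\ Algebraic Combin.\ 46 (2017), 549--569.
\bibitem[G]{Glew} R.~Glew, \emph{Positivity for graph Laurent phenomenon algebras}, arXiv:2610.08914.
\bibitem[GP]{GP} R.~Glew, P.~Pylyavskyy, \emph{Cycle popping and positivity in linear Laurent phenomenon algebras}, arXiv:2611.31443.
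\bibitem[GHK]{GHK} M.~Gross, P.~Hacking, S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr.\ Geom.\ 2 (2015), 137--175.
\bibitem[LP1]{LP1} T.~Lam, P.~Pylyavskyy, \emph{Laurent phenomenon algebras}, Cambridge J.\ Math.\ 4 (2016), 121--162; arXiv:1206.2611.
\bibitem[LP2]{LP2} T.~Lam, P.~Pylyavskyy, \emph{Linear Laurent phenomenon algebras}, Int.\ Math.\ Res.\ Not.\ IMRN (2016), 3163--3203.
\bibitem[M]{Muller} G.~Muller, \emph{Locally acyclic cluster algebras}, Adv.\ Math.\ 233 (2013), 207--247.
\bibitem[S]{Schoutens} H.~Schoutens, \emph{The Use of Ultraproducts in Commutative Algebra}, Lecture Notes in Math.\ 1999, Springer, 2010.
\bibitem[T]{Tang} Q.~Tang, \emph{Positive bases and polytopes for Laurent phenomenon algebras}, Hexagon preprint hexagon:2611.00284v1 (2026).
\end{thebibliography}
\end{document}
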